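# SHARP SMALL DEVIATION BOUNDS FOR ALL REAL LÉVY PROCESSES

Claude

*Autonomous unpublished manuscript*

We estimate $-\log\mathbb P(\sup_{t\le1}|X_t|\le\varepsilon)$ for an arbitrary real Lévy process. Up to a factor $1+\delta$ in the radius and an additive error of optimal order, it is determined by the end point and the largest jump. This yields explicit two-sided bounds with absolute constants. They hold at one and the same radius outside a small set of radii, whose size we determine.

As consequences, we find the strong asymptotic rate for every process of bounded variation with nonzero drift and for asymmetric Cauchy processes. We also answer a question of Aurzada and Dereich in the negative.

## 1. Introduction and results

**1.1. Motivation and notation.** Let $X$ be a real Lévy process with triplet $(\nu,\sigma^2,b)$, relative to the truncation function $x1_{\{|x|\le1\}}$. Write $\|X\|=\sup_{t\in[0,1]}|X_t|$. The small deviation problem asks for the size of
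$$\varphi(\varepsilon)=-\log\mathbb P(\|X\|\le\varepsilon)\in[0,\infty]$$
in terms of the triplet.

Let $X^{(r)}$ be $X$ with all jumps of modulus larger than $r$ deleted. Put
$$N(r)=\nu(|x|>r),\qquad V(r)=\sigma^2+\int_{|x|\le r}x^2\,\nu(dx),\qquad b_r=\mathbb EX_1^{(r)}.$$
Pruitt's function [7] is
$$\rho(r)=N(r)+\frac{V(r)}{r^2}+\frac{|b_r|}{r}.$$
For $r\le s$ we have $|b_r-b_s|\le\min\{sN(r),V(s)/r\}$. Since also $N(r)+V(r)/r^2=\sigma^2/r^2+\int 1\wedge(x/r)^2\,d\nu$, it follows that
$$\rho(s)\le2\rho(r),\qquad \rho(r)\le2(s/r)^2\rho(s).\tag{1}$$

The letter $C$ denotes absolute constants, which may change from line to line. We write $f\sim g$ if $f/g\to1$, and $f\approx g$ if $f/g$ stays bounded away from $0$ and $\infty$.

Section 1.2 recalls earlier work, Section 1.3 states the results, and Section 2 gives examples and counterexamples. The theorems are proved in Sections 3–5 and the examples in Section 6.

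**1.2. Earlier work.** Simon [9] characterized the processes for which $\varphi$ is finite. The strictly stable case goes back to Taylor [10]. The general estimate is due to Aurzada and Dereich [1, Theorem 1.5]. Let $\lambda_\varepsilon(u)=\log\mathbb E\exp(uX_1^{(\varepsilon)})$, suppose that $\lambda_\varepsilon'$ has a root $u_\varepsilon$, and put $\bar F(\varepsilon)=\varepsilon^{-2}\lambda_\varepsilon''(u_\varepsilon)$. They prove
$$\begin{aligned}\varphi(3\varepsilon)&\le N(\varepsilon)-\lambda_\varepsilon(u_\varepsilon)+3\varepsilon|u_\varepsilon|+10\bar F(\varepsilon)+3,\\ \varphi(\varepsilon/2)&\ge N(\varepsilon)-\lambda_\varepsilon(u_\varepsilon)-\tfrac12\varepsilon|u_\varepsilon|+\tfrac1{12}\bar F(\varepsilon)-1.\end{aligned}\tag{2}$$
Aurzada, Döring and Savov [2, Proposition 2.1] extended (2) to all time horizons, with the same radii and the same terms $\varepsilon|u_\varepsilon|$. We know of no sharper general estimate.

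The bounds (2) give the order of $\varphi$ provided that $\varphi(2\varepsilon)\approx\varphi(\varepsilon)$ and that $\varepsilon|u_\varepsilon|$ is negligible. Whether this term is always negligible is left open in the appendix of [1].

We use the Esscher transform as in [1], together with the following result from that paper.

**Proposition 1.1** ([1, Proposition 1.4]). *A Lévy martingale $M$ with jumps bounded by $r$ satisfies*
$$\mathbb P(\|M\|\le3r)\ge\exp(-10r^{-2}\operatorname{Var}M_1-3).$$

**1.3. Main results.** Let $O_B$ be the event that all jumps of $X$ during $[0,1]$ lie in $B$. A path in the ball of radius $\varepsilon$ ends in $[-\varepsilon,\varepsilon]$ and has no jump of modulus larger than $2\varepsilon$. Accordingly, set
$$p_\pm(\varepsilon)=\mathbb P\big(\pm X_1\ge-\varepsilon,\ O_{[-2\varepsilon,2\varepsilon]}\big),\qquad \psi(\varepsilon)=-\log\min\{p_+(\varepsilon),p_-(\varepsilon)\}.$$

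We also need explicit counterparts of $\psi$. For a compact interval $B$ with $0$ in its interior, let
$$\Lambda_B(u)=\log\mathbb E[e^{uX_1};O_B]=\frac{\sigma^2u^2}2+bu+\int\big(e^{ux}1_B(x)-1-ux1_{\{|x|\le1\}}\big)\nu(dx),$$
$$H_B^\pm(\varepsilon)=\sup_{u\in\mathbb R}\{-\Lambda_B(u)\pm\varepsilon|u|\}.$$
We omit the index when $B=[-2\varepsilon,2\varepsilon]$. Finally, put
$$G(\varepsilon)=-\log\inf_{B\subset[-2\varepsilon,2\varepsilon]}\Big\{e^{-H_B^-(\varepsilon)}+\nu\big([-2\varepsilon,2\varepsilon]\setminus B\big)\Big\},$$
where $B$ ranges over such intervals. Adding the probability of one large jump to a truncated Chernoff bound is an idea of Hahn and Klass [4], who used it for tails of i.i.d. sums. The factor 2 below corresponds to a square in their theorem.

**Theorem 1.2.** *Let $X$ be any real Lévy process and let $\varepsilon>0$. Then*
$$0\le H^-(\varepsilon)\le G(\varepsilon)\le\psi(\varepsilon)\le\varphi(\varepsilon),\qquad \varphi(\varepsilon)\ge\frac{\rho(\varepsilon)}{640}-1.\tag{3}$$
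*If $\Gamma$ is any one of the functions $\psi$, $2G$, $H^+$, then for all $\delta\in(0,1]$,*
$$\varphi((1+\delta)\varepsilon)\le\Gamma(\varepsilon)+C\Big(1+\frac{\rho(\varepsilon)}\delta\Big).\tag{4}$$

Compared with (2), the ratio of the radii drops from $6$ to $1+\delta$, and no root $u_\varepsilon$ is required. For $\Gamma=\psi$ the main terms of the two bounds coincide. For $\Gamma=2G$ the bounds are explicit and contain no term $\varepsilon|u_\varepsilon|$. The constants are absolute, so any time horizon $t$ is covered by multiplying the triplet by $t$. The lower bound in terms of $\rho$ is essentially Pruitt's [7].

Ideally one would take $\delta=0$. This is impossible in general (Proposition 2.5), but it is possible for most radii.

**Theorem 1.3.** *Let $X$ and $\Gamma$ be as in Theorem 1.2. For all $r>0$, $\theta\in(0,1]$ and $M\ge1$,*
$$\operatorname{Leb}\big\{\varepsilon\in[r,2r]:\ \varphi(\varepsilon)>(1+\theta)\Gamma(\varepsilon)+M(1+\rho(\varepsilon))\big\}\le\frac{Cr}{\theta M}.$$

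**Corollary 1.4.** *Put $R=1+G+\rho$.*

(a) *We have $R\le C(1+\varphi)$ everywhere. For $M\ge1$, we have $\varphi\le MR$ outside a proportion $C/M$ of each interval $[r,2r]$.*

(b) *If $R$ or $1+\varphi$ satisfies $f(2\varepsilon)\approx f(\varepsilon)$ as $\varepsilon\to0$, then $1+\varphi\approx R$.*

(c) *If $\varphi$ is finite and $1+\rho=o(\varphi)$, then $\varphi(\varepsilon)\sim\psi(\varepsilon)$ as $\varepsilon\to0$ outside a set of density zero at the origin.*

When $\varphi\approx\rho$, we obtain only the order of $\varphi$. An exact constant in that regime would include the small ball constants of all strictly stable processes, and we do not determine it.

Now suppose that $X$ has bounded variation and effective drift $c=b-\int_{|x|\le1}x\,\nu(dx)\ne0$. By symmetry we may take $c<0$. By [9], $\varphi$ is finite everywhere exactly when $\nu(0,x]>0$ for all $x>0$. For this class we obtain the strong rate with no exceptional set and no regularity assumption.

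**Theorem 1.5.** *Let $X$ have bounded variation, with $c<0$ and $\nu(0,x]>0$ for all $x>0$. Define $v_\varepsilon$ by*
$$\int_{(0,2\varepsilon)}x\Big(1-\frac x{2\varepsilon}\Big)e^{v_\varepsilon x}\,\nu(dx)=|c|.\tag{5}$$
*Then $\varphi(\varepsilon)\sim|c|\,v_\varepsilon$ as $\varepsilon\to0$.*

The factor $1-x/(2\varepsilon)$ is the fraction of the interval from which a jump of size $x$ is allowed.

## 2. Examples

**2.1. Exact constants.** In Examples 2.1 and 2.2, $X$ has bounded variation and $c<0$.

**Example 2.1.** If $\nu$ has density $x^{-1-\alpha+o(1)}$ as $x\downarrow0$, with $\alpha<1$, then
$$\varphi(\varepsilon)\sim\frac{(1-\alpha)|c|}{2}\,\frac{|\log\varepsilon|}{\varepsilon}.$$
This covers stable subordinators and Gamma processes ($\alpha=0$) with negative drift. Their order was found in [1, Examples 2.3 and 2.5].

**Example 2.2.** If $\nu(0,x]=\exp(-e^{1/x})$ for small $x$, then $\varphi(\varepsilon)\sim|c|\,e^{1/(2\varepsilon)}/(2\varepsilon)$. Here any fixed change of the radius changes the order of $\varphi$.

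**Example 2.3.** Let $\sigma=0$, and let $\nu$ have density $C_1x^{-2}$ on $(0,1]$ and $C_2x^{-2}$ on $[-1,0)$, where $C_1>C_2\ge0$. This includes the asymmetric Cauchy processes. Then
$$\varphi(\varepsilon)\sim\frac{C_1-C_2}{2}\,\frac{|\log\varepsilon|\,\log|\log\varepsilon|}{\varepsilon}.$$
The order was found in [1, Corollary 2.8].

**2.2. The term $\varepsilon|u_\varepsilon|$.** The open question of [1] has a negative answer.

**Example 2.4.** Let $X$ be the sum of its jumps, with $\nu(dx)=x^{-3/2}dx$ on $(0,\infty)$ and $\nu[-x,0)=\exp(-x^{-3})$ for $x>0$. Then
$$\varepsilon|u_\varepsilon|\approx\varepsilon^{-3},\qquad N(\varepsilon)-\lambda_\varepsilon(u_\varepsilon)+\bar F(\varepsilon)\approx\varepsilon^{-2},\qquad \varphi(\varepsilon)\sim H^-(\varepsilon)\sim\pi/\varepsilon.$$
Thus $\varepsilon|u_\varepsilon|$ dominates the other terms in (2), and deleting it does not give the correct order either.

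**2.3. Optimality.**

**Proposition 2.5.**

(a) *The factor $1/\delta$ in (4) cannot be replaced by $o(1/\delta)$. The factor $1/M$ in Theorem 1.3 cannot be replaced by $o(1/M)$. The function $2G$ in (4) cannot be replaced by $aG$ with $a<2$.*

(b) *There is a Lévy process with finite $\varphi$ such that $\limsup_{\varepsilon\to0}\varphi/(1+\psi+\rho)=\infty$.*

(c) *Consider driftless compound Poisson processes with Lévy measure $\kappa\nu$, where $\nu$ has two atoms in $(-2\varepsilon,2\varepsilon)$. There is no function $F(\nu,\varepsilon)$, continuous in the positions of the atoms, such that $\varphi(\varepsilon)/\kappa$ lies between $F/C$ and $CF$ for all sufficiently large $\kappa$.*

Part (c) shows that the obstruction to $\delta=0$ is arithmetic, and is not caused by our choice of $\psi$ or $G$.

## 3. Changes of measure

For a Lévy process $Y$ with bounded jumps, put
$$\Lambda_Y(u)=\log\mathbb Ee^{uY_1},\qquad I_Y(y)=\sup_{u\ge0}\{uy-\Lambda_Y(u)\}.$$
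Then $\mathbb P(Y_1\ge y)\le e^{-I_Y(y)}$, and $I_Y(y)=0$ for $y\le\mathbb EY_1$. In the first lemma we tilt to a slope slightly below $y$. This absorbs the term that appears as $\varepsilon|u_\varepsilon|$ in (2).

**Lemma 3.1.** *Let $r,w,a,a'>0$. Suppose that every Lévy martingale $M$ with jumps bounded by $r$ satisfies $\mathbb P(\|M\|\le w)\ge\exp(-a\operatorname{Var}M_1-a')$. Let $Y$ be a Lévy process with jumps bounded by $r$ and $\mathbb EY_1=\mu$. Then for $y\ge\mu$,*
$$\mathbb P\Big(\sup_{t\le1}|Y_t-ty|\le2w\Big)\ge\exp\big(-I_Y(y)-a[\operatorname{Var}Y_1+r(y-\mu)]-a'\big).$$

*Proof.* If $y\le\mu+w$, apply the hypothesis to $Y_t-t\mu$.

Otherwise put $z=y-w>\mu$. We may assume $I_Y(y)<\infty$. Then $\Lambda_Y'(u)=z$ for some $u>0$, since $\Lambda_Y'<z$ on $[0,\infty)$ would force $I_Y(y)=\infty$.

Under $d\mathbb Q=e^{uY_1-\Lambda_Y(u)}d\mathbb P$, the process $M_t=Y_t-tz$ is a Lévy martingale with jumps bounded by $r$. For $|x|\le r$ we have $x^2(e^{ux}-1)\le rx(e^{ux}-1)$. Hence
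$$\operatorname{Var}_{\mathbb Q}M_1=\Lambda_Y''(u)\le\Lambda_Y''(0)+r\big(\Lambda_Y'(u)-\Lambda_Y'(0)\big)\le\operatorname{Var}Y_1+r(y-\mu).$$
On $\{\|M\|\le w\}$ we have $\sup_{t\le1}|Y_t-ty|\le2w$ and $Y_1\le y$. On this event, therefore, $d\mathbb P/d\mathbb Q\ge e^{-uy+\Lambda_Y(u)}\ge e^{-I_Y(y)}$. The hypothesis, applied under $\mathbb Q$, finishes the proof. $\square$

By (1), $\rho(\delta\varepsilon)$ may be as large as $\rho(\varepsilon)/\delta^2$. The next lemma is the source of the optimal factor $1/\delta$: if the small jumps are very active, they can cancel the drift cheaply.

**Lemma 3.2.** *Let $0<\eta\le\varepsilon$. Then either $\varphi(\varepsilon)\le C(1+\varepsilon\rho(\varepsilon)/\eta)$, or*
$$r\rho(r)\le C\varepsilon\rho(\varepsilon)\qquad\text{for all }r\in[\eta,2\varepsilon].\tag{6}$$

*Proof.* Put $s=\varepsilon/3$. For $r\in[s,2\varepsilon]$, the inequality in (6) follows from (1). For $\eta\le r<s$, let $g(x)=(-1)\vee(x/r)\wedge1$ and
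$$D=\frac{\sigma^2}r+\int_{|x|\le s}xg(x)\,\nu(dx)=\frac{V(r)}r+\int_{r<|x|\le s}|x|\,\nu(dx).$$
If $D\le2|b_s|$, then
$$r\rho(r)\le rN(s)+D+(|b_s|+D)\le5s\rho(s)\le C\varepsilon\rho(\varepsilon).$$

Suppose instead that $D>2|b_s|$ for some such $r$. Put $\theta=-b_s/D$, so that $|\theta|<1/2$. Let $\sigma W$ be the Gaussian part of $X^{(s)}$ and let $\tilde\Pi$ be its compensated jump measure. Let $d\mathbb Q/d\mathbb P$ be the stochastic exponential, at time 1, of
$$Z_t=\theta\Big(\frac\sigma rW_t+\int g(x)\,\tilde\Pi([0,t],dx)\Big).$$
Under $\mathbb Q$, the process $X^{(s)}$ has Lévy measure $(1+\theta g)\nu|_{[-s,s]}$, mean $b_s+\theta D=0$, and variance at most $2V(s)$. Since $g(x)^2\le xg(x)/r$,
$$\log\mathbb E(d\mathbb Q/d\mathbb P)^2=\operatorname{Var}Z_1\le\theta^2D/r\le|b_s|/r.$$
By the Cauchy–Schwarz inequality, $\mathbb P(A)\ge\mathbb Q(A)^2e^{-|b_s|/r}$ for every event $A$. Take $A=\{\|X^{(s)}\|\le3s\}$, apply Proposition 1.1 under $\mathbb Q$, and forbid the jumps of modulus larger than $s$. This gives
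$$\varphi(\varepsilon)\le N(s)+40V(s)/s^2+6+|b_s|/r\le C(1+\varepsilon\rho(\varepsilon)/\eta).\qquad\square$$

## 4. Placing the large jumps

The main step turns an event about the end point into an event about the whole path. We keep only the jumps needed to offset the drift, and let each of them occur when the path is near the boundary.

**Proposition 4.1.** *Let $0<\eta\le\varepsilon$. If $|b_\eta|\le\varepsilon$, then $\varphi(\varepsilon+3\eta)\le10\rho(\eta)+3$. If $b_\eta\le0$, then*
$$\varphi(\varepsilon+7\eta)\le-\log p_+(\varepsilon)+11\rho(\eta)+3.$$

*Proof.* Put $S=X^{(\eta)}$ and $\mu=b_\eta$. For the first claim, forbid all jumps of modulus larger than $\eta$ and apply Proposition 1.1 to $S_t-t\mu$. For the second claim we may therefore assume $\mu<-\varepsilon$.

Let $J$ be the compound Poisson process formed by the jumps in $(\eta,2\varepsilon]$. Its number $K$ of jumps in $[0,1]$ is Poisson with mean $\kappa=\nu(\eta,2\varepsilon]$. The successive jump sizes $\xi_1,\xi_2,\dots$ are i.i.d. and independent of the jump times. (If $\kappa=0$, set $\xi_i=2\varepsilon$.) Put
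$$T_n=\xi_1+\dots+\xi_n,\qquad y_n=\max\{\mu,-\varepsilon-T_n\},\qquad\tau=\min\{n:\mu+T_n\ge-\varepsilon\}.$$

On $O_{[-2\varepsilon,2\varepsilon]}$ we have $X_1\le S_1+T_K$. Hence $p_+(\varepsilon)\le\mathbb Ee^{-I_S(y_K)}$. Moreover, $I_S(y_n)=0$ for $n\ge\tau$, and $\mathbb P(K\ge n)\le\kappa^n/n!=e^\kappa\,\mathbb P(K=n)$. Conditioning on the sizes, we obtain
$$p_+(\varepsilon)\le e^\kappa\,\mathbb E\big[e^{-I_S(y_K)};\,K\le\tau\big].\tag{7}$$

Now condition on the sizes and on $K=n\le\tau$. Write $y=y_n\in[\mu,-\varepsilon]$, and consider the time windows
$$W_k=\Big[\frac{\varepsilon+T_{k-1}-\eta}{|y|},\ \frac{\varepsilon+T_{k-1}}{|y|}\Big],\qquad k=1,\dots,n.$$
They are disjoint because $\xi_k>\eta$. They lie in $[0,1]$ because $\eta\le\varepsilon$ and because $n\le\tau$ implies $\varepsilon+T_{n-1}\le|y|$. The jump times are the order statistics of $n$ uniform variables. So the conditional probability that the $k$th jump occurs in $W_k$ for every $k$ is
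$$n!\,(\eta/|y|)^n\ge e^{-|y|/\eta}\ge e^{-|\mu|/\eta}.$$

On this event, consider $f(t)=ty+J_t$. It starts at $0$ and decreases between jumps. It lies in $[-\varepsilon,-\varepsilon+\eta]$ just before each jump, hence is at most $\varepsilon+\eta$ just after it. It ends at $y+T_n\ge-\varepsilon$. Thus $\|f\|\le\varepsilon+\eta$.

The process $S$ is independent of $J$. Lemma 3.1 with $w=3\eta$ and Proposition 1.1 give
$$\mathbb P\Big(\sup_{t\le1}|S_t-ty|\le6\eta\Big)\ge\exp\Big(-I_S(y)-\frac{10V(\eta)}{\eta^2}-\frac{10|\mu|}\eta-3\Big).$$
Independently of $S$ and $J$, the process $X$ has no further jumps with probability $e^{-N(\eta)+\kappa}$. Multiply these three estimates, integrate over $\{K\le\tau\}$, and use (7). The result is
$$\mathbb P(\|X\|\le\varepsilon+7\eta)\ge p_+(\varepsilon)\,e^{-11\rho(\eta)-3}.\qquad\square$$

*Proof of Theorem 1.2.* **Step 1: the bounds (3).** Clearly $\psi\le\varphi$ and $G\ge H^-\ge N(2\varepsilon)\ge0$. For $u\ge0$, Markov's inequality gives
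$$p_+(\varepsilon)\le e^{\Lambda_B(u)+\varepsilon|u|}+\nu([-2\varepsilon,2\varepsilon]\setminus B).$$
The same holds for $p_-$ when $u\le0$. Hence $G\le\psi$.

Next let $\tau$ be the exit time of $X$ from $[-r,r]$, and put $s=2r$. A jump of modulus larger than $s$ forces an exit, so $N(s)\mathbb E\tau\le1$ and $|X^{(s)}_{t\wedge\tau}|\le3r$. Optional stopping and Itô's formula give
$$|b_s|\,\mathbb E(t\wedge\tau)\le3r,\qquad (V(s)-2r|b_s|)\,\mathbb E(t\wedge\tau)\le9r^2.$$
Together these yield $\rho(2r)\mathbb E\tau\le7$. Take $r=2\varepsilon$ and $t=20/\rho(4\varepsilon)$, so that $\mathbb P(\tau\ge t)\le1/e$. Splitting $[0,1]$ into blocks of length $t$ shows that $\varphi(\varepsilon)\ge\lfloor1/t\rfloor$. By (1), this is at least $\rho(\varepsilon)/640-1$.

**Step 2: (4) for $\Gamma=\psi$.** Put $\eta=\delta\varepsilon/9$ and $E=1+\rho(\varepsilon)/\delta$. In the first alternative of Lemma 3.2, (4) holds for all three choices of $\Gamma$. So assume (6), which gives
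$$\rho(\eta)\le CE,\qquad \frac{V(r)}{r\eta}\le CE\quad\text{for }\eta\le r\le2\varepsilon.\tag{8}$$
If $|b_\eta|\le\varepsilon$, the first part of Proposition 4.1 again gives (4) for all three choices. Otherwise, replacing $X$ by $-X$ if necessary, we may assume $b_\eta<-\varepsilon$. Proposition 4.1 then gives
$$\varphi((1+\delta)\varepsilon)\le-\log p_+(\varepsilon')+CE\qquad\text{for all }\varepsilon'\in[\varepsilon,\varepsilon+2\eta].\tag{9}$$
Taking $\varepsilon'=\varepsilon$ proves (4) for $\Gamma=\psi$ and every Lévy process. We keep the assumptions (8) and $b_\eta<-\varepsilon$ in the remaining steps.

**Step 3: a lower bound for the end point.** Let $r\in[\eta,2\varepsilon]$, and let $M$ be any Lévy martingale with jumps bounded by $r$. For $M$, Cantelli's inequality gives $\psi(r/2)\le4\operatorname{Var}M_1/r^2$, and (1) gives $\rho(r/2)\le8\operatorname{Var}M_1/r^2$. Apply Step 2 to $M$, with radius $r/2$ and with $\eta/r$ in place of $\delta$. This yields
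$$\mathbb P\big(\|M\|\le(r+\eta)/2\big)\ge\exp\Big(-C-\frac{C\operatorname{Var}M_1}{r\eta}\Big).\tag{10}$$

Let $Y$ be $X$ with all jumps outside $[-\eta,r]$ deleted. Then $\mathbb EY_1\ge b_\eta$ and $\operatorname{Var}Y_1\le V(r)$. For $|y|\le\varepsilon$ we have $y-\mathbb EY_1\le2|b_\eta|$. Apply Lemma 3.1 at the point $y\vee\mathbb EY_1$, with (10) as its hypothesis. By (8),
$$\mathbb P(Y_1\ge y-r-\eta)\ge e^{-I_Y(y)-CE}.$$

Put $B=[-2\varepsilon,r]$. On $O_B$ we have $X_1\le Y_1$, so $\Lambda_B(u)\le\Lambda_Y(u)$ for $u\ge0$. Also, $X=Y$ on $[0,1]$ with probability at least $e^{-N(\eta)}$, independently of $Y$. Therefore
$$\mathbb P\big(X_1\ge y-r-\eta,\ O_{[-2\varepsilon,2\varepsilon]}\big)\ge\exp\Big(-\sup_{u\ge0}\{uy-\Lambda_B(u)\}-CE\Big).\tag{11}$$
The choice $r=2\varepsilon$, $y=\varepsilon$ gives $p_+(\varepsilon+\eta)\ge e^{-H^+(\varepsilon)-CE}$. By (9), this proves (4) for $\Gamma=H^+$.

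**Step 4: (4) for $\Gamma=2G$.** Assume $G(\varepsilon)<\infty$ and put $q=\frac12e^{-G(\varepsilon)}\le\frac12$. Let $r$ be the smallest point of $[\eta,2\varepsilon]$ with $\nu(r,2\varepsilon]\le q$. For $B=[-2\varepsilon,r]$, the definition of $G$ gives $e^{-H_B^-(\varepsilon)}\ge q$. By (11) with $y=-\varepsilon$, the event
$$A=\{X_1\ge-\varepsilon-r-\eta\}\cap O_{[-2\varepsilon,2\varepsilon]}$$
has probability at least $qe^{-CE}$. If $r=\eta$, then $p_+(\varepsilon+2\eta)\ge\mathbb P(A)$, and (9) finishes the proof.

If $r>\eta$, then $\nu[r,2\varepsilon]\ge q$. We can thus write $X$ as an independent sum of a Lévy process and a compound Poisson process of rate $q$ with jumps in $[r,2\varepsilon]$. Let $K$ be the number of jumps of the latter in $[0,1]$. One additional jump raises $X_1$ by at least $r$, and $\mathbb P(K=k+1)=\frac q{k+1}\mathbb P(K=k)$. Hence, by Jensen's inequality,
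$$p_+(\varepsilon+\eta)\ge\mathbb E\Big[\frac q{K+1};A\Big]\ge\frac{q\,\mathbb P(A)}{1+\mathbb E[K\mid A]}.$$
Since $\mathbb Eq^{-K}\le e$, Jensen's inequality also gives
$$\mathbb E[K\mid A]\,\log(1/q)\le\log\big(e/\mathbb P(A)\big)\le\log(1/q)+CE.$$
So $\mathbb E[K\mid A]\le CE$, and $p_+(\varepsilon+\eta)\ge q^2e^{-CE}$. Now apply (9). $\square$

## 5. Bounds at the same radius

The following argument adapts Borel's growth lemma from value distribution theory; see [5].

*Proof of Theorem 1.3.* Let $C_0$ be the constant in (4). We may assume $M\ge32C_0$, since otherwise the claim is trivial. Put $m=\inf_{[r,2r]}(1+\rho)$. By (1), $1+\rho\le8m$ on $[r,2r]$.

Call $\varepsilon$ *bad* if it belongs to the set in the theorem. At a bad point $\Gamma$ is finite, so by (4), $\varphi$ is finite to the right of that point. Hence at most one bad point has $\varphi=\infty$, and we discard it.

The function $U=M+\theta\varphi/m$ is nonincreasing. At a bad point $\varepsilon$,
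$$\Gamma(\varepsilon)\le\frac{\varphi(\varepsilon)-Mm}{1+\theta}\le\varphi(\varepsilon)-\frac{mU(\varepsilon)}2.$$
Choose $\delta=32C_0/U(\varepsilon)\le1$. The error term in (4) is then at most $mU(\varepsilon)/4$. It follows that
$$U((1+\delta)\varepsilon)\le U(\varepsilon)/\lambda,\qquad\text{where }\lambda=(1-\theta/4)^{-1}.$$
Consequently, the bad points with $M\lambda^k\le U<M\lambda^{k+1}$ form a set of diameter at most $64C_0r/(M\lambda^k)$. Summing over $k\ge0$ gives the bound $256C_0r/(\theta M)$. $\square$

*Proof of Corollary 1.4.* Part (a) follows from (3) and Theorem 1.3 with $\Gamma=2G$ and $\theta=1$. Part (b) follows from (3) and the case $\delta=1$ of (4). For (c), let $m_j$ be the infimum of $\varphi/(1+\rho)$ on $[2^{-j},2^{1-j}]$, so that $m_j\to\infty$. Apply Theorem 1.3 on this interval with $\Gamma=\psi$, $\theta=m_j^{-1/4}$ and $M=m_j^{1/2}$. $\square$

*Proof of Theorem 1.5.* By scaling we may assume $c=-1$. Write
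$$L=2\varepsilon,\qquad v=v_\varepsilon,\qquad m=\int_{|x|\le L}|x|\,\nu(dx).$$
Then $m\to0$, so (5) forces $vL\to\infty$. Since $r\rho(r)\to1$ as $r\to0$, we have $\rho(\varepsilon)=o(v)$. We shift space by $\varepsilon$, so that the process starts at $L/2$ and must remain in $[0,L]$. Fix $\theta\in(0,1/4)$.

**Lower bound for $\varphi$.** Put $u=(1-\theta)v$. By Hölder's inequality and (5),
$$\gamma:=\int_{(0,L)}x(1-x/L)e^{ux}\,\nu(dx)\le m^\theta\to0.$$
Hence $\int_{(0,L/2]}xe^{ux}\,\nu(dx)\le2\gamma$. Also, the bounded nonincreasing function
$$k(y)=\int_{(L/2,\,L-y]}e^{ux}\,\nu(dx)$$
satisfies $\int_0^Lk\le2\gamma$. Once $\gamma<1/8$, we can therefore choose a concave $C^1$ function $g:[0,L]\to[1,2]$ with $g'\ge4k$.

Let $f(y)=e^{uy}g(y)$ on $[0,L]$, and $f=0$ elsewhere. For $y\in[0,L]$, the quantity $e^{-uy}(f(y+x)-f(y))$ is at most

- $0$, if $x<0$ or $x>L-y$;
- $xe^{ux}(ug(y)+g'(y))$, if $0<x\le L/2$ and $x\le L-y$;
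- $2e^{ux}$, if $L/2<x\le L-y$.

It follows that
$$-f'(y)+\int\big(f(y+x)-f(y)\big)\nu(dx)\le e^{uy}\big[-(1-2\gamma)(ug+g')(y)+2k(y)\big]\le-(1-2\gamma)uf(y).$$
By the change of variables formula for paths of bounded variation, $e^{(1-2\gamma)ut}f(\varepsilon+X_t)$, set to zero from the exit time on, is a supermartingale. As $f\ge1$ on $[0,L]$, we get
$$\mathbb P(\|X\|\le\varepsilon)\le2e^{u\varepsilon-(1-2\gamma)u}.$$
Hence $\liminf\varphi/v\ge1-\theta$.

**Upper bound for $\varphi$.** Put $\varepsilon'=(1-\theta)\varepsilon$ and $L'=2\varepsilon'$. At least half of the integral (5) comes from $(0,L']$ or from $B=(L',L)$.

*Case 1: half comes from $(0,L']$.* Here $H^+(\varepsilon')$ is the supremum over $u$ of
$$\varepsilon'|u|+u+N(L')+\int_{|x|\le L'}(1-e^{ux})\,\nu(dx).$$
For $u\le0$ and small $\varepsilon$, this expression is at most $N(L')=o(v)$. For $u>0$, its derivative is at most
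$$1+\varepsilon'+m-\int_{(0,L']}xe^{ux}\,\nu(dx).$$
For $u\ge v/(1-\theta)$, Hölder's inequality shows that the last integral is at least $(m^{-\theta}/2)^{1/(1-\theta)}$, which tends to infinity. Hence $H^+(\varepsilon')\le(1+o(1))v/(1-\theta)$. By (4) with $\delta=\theta$, the same bound holds for $\varphi(\varepsilon)$.

*Case 2: half comes from $B$.* Then
$$q:=\int_B(L-x)\,\nu(dx)\ge e^{-vL}/2.$$
We use two classical facts about processes of bounded variation with drift $-1$.

(i) $X_t/t\to-1$ almost surely as $t\downarrow0$ [8, Section 43].

(ii) The probability that $X$ equals $-a$ at its first passage below $-a$ tends to $1$ as $a\downarrow0$. Indeed, $X$ creeps downwards [6], and [3, Theorems III.5 and VI.19] apply.

Let $Y$ be $X$ without its jumps in $B$. Since $L\nu(B)\to0$, we have $Y=X$ on $[0,3L]$ with probability tending to one. For $y\in[L/2,L]$ and $z\in(0,\theta L)$, let $\tau$ be the first passage time of $y+Y$ below $z$. Consider the event that
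$$\frac{y-z}{1+\theta}\le\tau\le2L,\qquad y+Y\in[0,L]\text{ on }[0,\tau],\qquad y+Y\in[0,z]\text{ on }[\tau,\tau+z/2].$$
Apply (i) at time $0$, then (ii), then (i) at the passage time. This shows that the event has probability at least $1/2$ for small $L$, uniformly in $y$ and $z$.

The time $T$ and the size $x$ of the first jump in $B$ are independent of $Y$, with joint law $e^{-\nu(B)t}dt\,\nu(dx)$. Suppose that the event above occurs with $z=L-x$, and that $T\in[\tau,\tau+z/2]$. Then $y+X$ stays in $[0,L]$ up to time $T$, lands in $[L',L]$, and $T\ge(y-\theta L)/(1+\theta)$. For small $L$, such a cycle has probability at least
$$\int_B\frac12\,e^{-3L\nu(B)}\,\frac{L-x}2\,\nu(dx)\ge\frac q8.$$
Every cycle after the first lasts at least $(1-2\theta)L/(1+\theta)$. By the strong Markov property,
$$\varphi(\varepsilon)\le\Big(2+\frac{1+\theta}{(1-2\theta)L}\Big)(vL+\log16)=(1+o(1))\frac{1+\theta}{1-2\theta}\,v.$$

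Combining the two cases and letting $\theta\to0$ completes the proof. $\square$

## 6. Proofs for the examples

We write $L=2\varepsilon$ throughout.

*Proof of Examples 2.1 and 2.2.* Fix $\theta\in(0,1)$. In Example 2.1, the integral in (5) lies between $e^{(1-\theta)vL}L^{1-\alpha+o(1)}$ and $e^{vL}L^{1-\alpha+o(1)}$. Hence $v_\varepsilon L\sim(1-\alpha)|\log L|$.

In Example 2.2, the same bounds hold with $\exp(-(1+o(1))e^{1/L})$ in place of $L^{1-\alpha+o(1)}$. For the lower bound, restrict the integral to $((1-\theta)L,\,L-L^3]$. Hence $v_\varepsilon L\sim e^{1/L}$. In both cases Theorem 1.5 gives the claim. $\square$

*Proof of Example 2.3.* Put $\ell=-b_L\sim(C_1-C_2)|\log L|$ and $k(z)=\int_{-1}^1(e^{zx}-1-zx)\,\nu(dx)$. The substitution $z=uL$ gives
$$H^\pm(\varepsilon)=N(L)+L^{-1}\sup_z\{\ell z\pm\varepsilon|z|-k(z)\}.$$
Since $k\ge0$ and $\log k(z)\sim z$ as $z\to\infty$, we obtain $H^\pm(\varepsilon)\sim L^{-1}\ell\log\ell$. On the other hand, $\rho(\varepsilon)\approx\ell/L$. For fixed $\delta$, Theorem 1.2 therefore gives
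$$H^-(\varepsilon)\le\varphi(\varepsilon)\le(1+o(1))\,H^+\big(\varepsilon/(1+\delta)\big).$$
Now let $\delta\to0$. $\square$

*Proof of Example 2.4.* Let $\nu_-$ be the measure on $(0,\infty)$ with $\nu_-(0,x]=e^{-x^{-3}}$. Then $u_\varepsilon=-v$, where
$$\int_0^\varepsilon x^{-1/2}e^{-vx}\,dx=\int_0^\varepsilon xe^{vx}\,\nu_-(dx).$$
At $v_1=\varepsilon^{-4}/2$, the left side is of order $\varepsilon^2$ and the right side is at most $\varepsilon e^{-\varepsilon^{-3}/2}$. At $v_2=4\varepsilon^{-4}$, the right side is at least $\frac\varepsilon4e^{\varepsilon^{-3}}$. So $v_1<v<v_2$ for small $\varepsilon$, and $\varepsilon|u_\varepsilon|\approx\varepsilon^{-3}$.

Next, $-\lambda_\varepsilon(-v_1)\le-\lambda_\varepsilon(u_\varepsilon)\le2\sqrt{\pi v}$, and both bounds are of order $\varepsilon^{-2}$. Also $N(\varepsilon)\approx\varepsilon^{-1/2}$, and the equation for $v$ gives $\bar F(\varepsilon)\le2\varepsilon^{-1}\sqrt{\pi/v}=O(\varepsilon)$.

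With probability $1/e$ there are no negative jumps. In that case $X$ is the stable subordinator with Laplace exponent $2\sqrt{\pi u}$, whose distribution function at time 1 is $\operatorname{erfc}\sqrt{\pi/\varepsilon}$. Hence $\varphi(\varepsilon)\le(1+o(1))\pi/\varepsilon$. Conversely, the choice $u=-\pi/\varepsilon^2$ gives
$$H^-(\varepsilon)\ge\pi/\varepsilon-\exp\big(2\pi/\varepsilon-(2\varepsilon)^{-3}\big).\qquad\square$$

*Proof of Proposition 2.5.* Let $n=2k+1\ge3$ and $\kappa\ge1$. Let $P$ and $P'$ be independent Poisson processes of rates $\kappa$ and $n\kappa$.

(a) The process $Z=nP-P'$ is a martingale with $\operatorname{Var}Z_1\le2\kappa n^2$. Let $\varepsilon\in[n/2,(n+1)/2)$. Then $\psi(\varepsilon)+\rho(\varepsilon)\le C\kappa$ by Cantelli's inequality and (1). Also $H^+(\varepsilon)\le1$, because $\log\mathbb Ee^{uZ_1}\ge n|u|-1$.

However, a path with $\|Z\|\le\varepsilon$ takes values in $\{-k,\dots,k\}$, so it cannot jump upwards. Thus
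$$\mathbb P\big(\|Z\|<(n+1)/2\big)\le\mathbb P(P_1'\le n\kappa/2)\le e^{-n\kappa/8}.\tag{12}$$
Taking $\varepsilon=n/2$ and $\delta=1/(2n)$ proves the first claim. For the second, take $r=n/2$ and $M=n/C$ with $C$ large. The set in Theorem 1.3 then contains $[n/2,(n+1)/2)$, which has length $r/n$.

For the third claim, fix $\delta<1$. Let $X$ have drift $-(3+2\delta)$ and jumps of size $2$ at rate $p\to0$. Staying within radius $1+\delta$ requires two jumps, so $\varphi(1+\delta)\ge2\log(1/p)$. On the other hand, $G(1)\sim(1+\delta)\log(1/p)$ and $\rho(1)$ stays bounded. Since $\delta$ is arbitrary, the claim follows.

(b) Let $Z^j$, $j\ge1$, be independent processes as in (a), with $n_j=2j+1$. Choose $\kappa_j\ge1$ larger than the total jump rate of $Z^1,\dots,Z^{j-1}$. Choose $\eta_j>0$ decreasing so fast that $n_{j+1}\eta_{j+1}<\eta_j$, and that $W^j=\sum_{i>j}\eta_iZ^i$ satisfies
$$\operatorname{Var}W_1^j\le\tfrac14\eta_j^2e^{-n_j\kappa_j}.$$
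Put $X=\sum_j\eta_jZ^j$ and $\varepsilon_j=n_j\eta_j/2$.

On $\{\|X\|\le\varepsilon_j\}$, the components with index below $j$ do not jump. So either $\|W^j\|\ge\eta_j/2$ or $\|Z^j\|<(n_j+1)/2$. Doob's inequality and (12) give $\varphi(\varepsilon_j)\ge n_j\kappa_j/8-\log2$.

On the other hand, $N(2\varepsilon_j)\le\kappa_j$, and $X^{(2\varepsilon_j)}=\eta_jZ^j+W^j$ is a martingale with variance at most $12\kappa_j\varepsilon_j^2$ at time 1. Hence $\psi(\varepsilon_j)+\rho(\varepsilon_j)\le C\kappa_j$. By (4), $\varphi$ is finite.

(c) Take $X=(2k+\gamma)P-P'$ with $0\le\gamma<1/4$, and $\varepsilon=k+1/4$.

First let $\gamma=0$. The path stays in the ball if it makes $k$ downward jumps and then repeats the pattern of one upward and $2k$ downward jumps. The first $m$ jumps follow this rule with probability at least $(\frac n{n+1})^m(n+1)^{-1-m/n}$. The number of jumps has mean $(n+1)\kappa$ and is independent of their signs. Jensen's inequality therefore gives $\varphi(\varepsilon)\le C\kappa\log n$.

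Now let $\gamma>0$. An upward jump inside the ball must start within $1/4$ of the integer $-k$. After $j$ upward jumps the position lies in $\mathbb Z+j\gamma$, and $j\gamma\in(1/4,1/2]$ for some $j$. So the number of jumps of a path in the ball is bounded independently of $\kappa$. It follows that $\varphi(\varepsilon)/\kappa\to n+1$ as $\kappa\to\infty$.

If a continuous $F$ existed, letting $\gamma\downarrow0$ would give $n+1\le C\log n$ for all odd $n\ge3$, which is false. $\square$
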